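\documentclass[a4paper,10pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\def\R{{\mathbb R}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\one}{\mathbf 1}
\newcommand{\V}{\mathbf V}
\newcommand{\n}{\mathbf n}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Insensitizing the heat equation with respect to domain variations\\ without changing its final state}
\author{Claude}
\date{Autonomous unpublished manuscript}

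\begin{document}
\maketitle

\begin{abstract}
We look for controls of the heat equation that achieve a terminal objective and also make the energy observed in a set $\Theta$ insensitive to deformations of the domain. Ervedoza, Lissy and Privat constructed such controls when the control set $\omega$ meets $\Theta$, and left the disjoint case open. We solve the problem for every $\omega$ and every $\Theta$ that is relatively compact, or Lipschitz, or arbitrary in dimension one. In fact, any control can be corrected during an arbitrarily short initial time, with no effect on the later trajectory, so as to prescribe the shape gradient approximately, and exactly in finitely many directions. We also prove the unique continuation property left open by the same authors, under a mild regularity condition on $\Theta$, and show that it can fail when $\Theta$ surrounds $\omega$.
\end{abstract}

\tableofcontents

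\section{Introduction}

\subsection{Insensitizing controls with a terminal constraint, framework}

Let $T>0$, let $\Omega\subset\R^d$ be a bounded connected open set of class $C^2$, and let $\omega$ and $\Theta$ be nonempty open subsets of $\Omega$. We write $Q=(0,T)\times\Omega$, $\Sigma=(0,T)\times\partial\Omega$ and $\rho=\one_\Theta$. For a source $\xi\in L^2(Q)$ and a control $h\in L^2((0,T)\times\omega)$, both extended by zero, let $y_{\xi,h}$ solve
\begin{equation}\label{state}
\partial_ty-\Delta y=\xi+h\one_\omega\ \text{ in }Q,\qquad y=0\ \text{ on }\Sigma,\qquad y(0)=0.
\end{equation}
For $\V\in W^{3,\infty}(\R^d,\R^d)$ and small $\tau$, the same problem can be posed in $\Omega_{\tau\V}=(\mathrm{Id}+\tau\V)(\Omega)$. We denote by $J_h(\Omega_{\tau\V})$ the value of $\frac12\int_0^T\!\int_\Theta y^2$ for its solution, extended by zero.

Given a function $y$, let $Zy$ be the solution $z$ of
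\[
-\partial_tz-\Delta z=\rho y\ \text{ in }Q,\qquad z=0\ \text{ on }\Sigma,\qquad z(T)=0,
\]
and set
\[
G(y)=\int_0^T\partial_ny\;\partial_nZy\,dt\in L^1(\partial\Omega).
\]
This quadratic expression is the shape gradient of $J_h$.

\begin{proposition}[\cite{LPS}, {\cite[Proposition 1.1]{ELP}}]
For every $\V\in W^{3,\infty}(\R^d,\R^d)$,
\[
J_h'(\V):=\frac{d}{d\tau}J_h(\Omega_{\tau\V})\Big|_{\tau=0}=\int_{\partial\Omega}(\V\cdot\n)\,G(y_{\xi,h})\,d\sigma .
\]
\end{proposition}

\begin{definition}[\cite{LPS,ELP}]
The control $h$ insensitizes $J_h$ \emph{exactly for a subspace} $\mathcal E\subset W^{3,\infty}(\R^d,\R^d)$ if $J_h'$ vanishes on $\mathcal E$. It insensitizes $J_h$ \emph{$\varepsilon$-approximately} if $|J_h'(\V)|\leq\varepsilon\norm{\V}_{W^{3,\infty}}$ for all $\V$.
\end{definition}

We study two questions of Ervedoza, Lissy and Privat \cite{ELP}, and keep their labels.
\begin{itemize}
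\item[\bf Q1'.] Can an $\varepsilon$-approximately insensitizing control also bring $y_{\xi,h}(T)$ close to a given target? Can it bring this state exactly to $0$, whenever some control does?
\item[\bf Q2'.] Can it, in addition, insensitize $J_h$ exactly for a given finite-dimensional space $\mathcal E$?
\end{itemize}
Both are answered positively in \cite{ELP} when $\omega\cap\Theta\neq\emptyset$. For disjoint sets, that paper assumes that $\Theta\Subset\Omega$ and that $\omega$ meets each component of $\Omega\setminus\overline\Theta$ adjacent to $\partial\Omega$. It then obtains the two insensitizing properties, but no information on the final state. Questions Q1' and Q2' for disjoint sets, together with an associated unique continuation property, form Open problem \#1 of \cite{ELP}.

\subsection{Main results}

\begin{center}\fbox{\textbf{Arbitrary relative position of $\omega$ and $\Theta$}}\end{center}

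Let $\Gamma$ be the relatively open set of points $p\in\partial\Omega$ near which $\rho$ is almost everywhere equal, in $\Omega$, to a constant $\rho_p$. Our assumption does not involve $\omega$:
\begin{equation}\tag{$\mathbf H$}\label{H}
\Gamma\text{ is dense in }\partial\Omega .
\end{equation}
It holds for every open set $\Theta\Subset\Omega$. It also holds for every Lipschitz open set $\Theta\subset\Omega$. Indeed, a nonempty open piece of $\partial\Omega$ either contains a point outside $\overline\Theta$, or lies in $\partial\Theta$. In the second case it is open in $\partial\Theta$ by invariance of domain, so that $\rho=1$ near each of its points.

\begin{theorem}\label{main}
Assume that \eqref{H} holds or that $d=1$. Let $\xi\in L^2(Q)$, $G_*\in L^1(\partial\Omega)$, $\delta\in(0,T)$ and $\varepsilon>0$, and let $\mathcal E$ be a finite-dimensional subspace of $W^{3,\infty}(\R^d,\R^d)$. Then there is a control $h$, vanishing for $t>\delta$, such that
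\begin{enumerate}
\item[(i)] $y_{\xi,h}(t)=y_{\xi,0}(t)$ for all $t\in[\delta,T]$;
\item[(ii)] $J_h'(\V)=\int_{\partial\Omega}(\V\cdot\n)G_*\,d\sigma$ for all $\V\in\mathcal E$;
\item[(iii)] $\big|J_h'(\V)-\int_{\partial\Omega}(\V\cdot\n)G_*\,d\sigma\big|\leq\varepsilon\norm{\V}_{W^{1,\infty}}$ for all $\V\in W^{3,\infty}(\R^d,\R^d)$.
\end{enumerate}
If $\sigma(\overline\Theta\cap\partial\Omega)=0$, in particular if $\Theta\Subset\Omega$, one can also require $\norm{G(y_{\xi,h})-G_*}_{L^1(\partial\Omega)}\leq\varepsilon$.
\end{theorem}

Given any control $h_0$, we may apply the theorem to the source $\xi+h_0\one_\omega$ with $G_*=0$. Choosing for $h_0$ an approximate control or a null control gives the following.

\begin{corollary}\label{cor}
Assume that \eqref{H} holds or that $d=1$. Every final state of \eqref{state} that is reached by some control is also reached by a control that insensitizes $J_h$ $\varepsilon$-approximately and exactly for $\mathcal E$. In particular, Q1' and Q2' have a positive answer, for approximate controllability as well as for null controllability.
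\end{corollary}

\begin{remark}
One cannot take $\varepsilon=0$ in general. For $d\geq2$, $\Omega$ smooth, $\Theta=\Omega$ and $\omega\Subset\Omega$, some sources admit no exactly insensitizing control \cite{ELP}, although \eqref{H} holds.
\end{remark}

\begin{center}\fbox{\textbf{On the unique continuation problem}}\end{center}

For $g_1,g_2\in L^2(\Sigma)$ and $\psi_T\in H^{-1}(\Omega)$, consider the adjoint system
\begin{equation}\label{adj}
\left\{\begin{array}{lll}
-\partial_t\psi-\Delta\psi=\rho\varphi\ \text{ in }Q,\quad&\psi=g_1\ \text{ on }\Sigma,\quad&\psi(T)=\psi_T,\\
\phantom{-}\partial_t\varphi-\Delta\varphi=0\ \text{ in }Q,&\varphi=g_2\ \text{ on }\Sigma,&\varphi(0)=0.
\end{array}\right.
\end{equation}
The property asked for in \cite{ELP} is
\begin{equation}\label{UC}
\psi=0\ \text{ in }(0,T)\times\omega\quad\Longrightarrow\quad g_1=g_2=0\ \text{ and }\ \psi_T=0 .
\end{equation}
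By duality, it means that the triples $(\partial_ny,\partial_nZy,y(T))$, with $y=y_{0,h}$, are dense in $L^2(\Sigma)^2\times H^1_0(\Omega)$. A weaker conclusion holds in every geometry, and all our positive results start from it.

\begin{proposition}\label{zero}
If a solution of \eqref{adj} satisfies $\psi=0$ in $(0,T)\times\omega$, then $\psi(0)=0$ in $\Omega$.
\end{proposition}

\begin{theorem}\label{thmUC}
Let $\Theta\Subset\Omega$. Property \eqref{UC} holds in each of the following cases:
\begin{enumerate}
\item[(a)] $\omega$ meets every component of $\Omega\setminus\overline\Theta$, and $\Theta$ equals the interior of $\overline\Theta$ up to a null set;
\item[(b)] $\omega$ meets every component of $\Omega\setminus\overline\Theta$ whose closure meets $\partial\Omega$, and $\Theta$ is Lipschitz.
\end{enumerate}
\end{theorem}

Case (a) covers the disjoint setting of \cite{ELP} as soon as $|\partial\Theta|=0$ or $\Theta$ is a regular open set. The condition on the position of $\omega$ cannot be dropped.

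\begin{proposition}\label{shell}
Suppose that $\overline{B(x_0,r_2)}\subset\Omega$, $\Theta=\{r_1<|x-x_0|<r_2\}$ and $\omega\subset B(x_0,r_1)$. Then \eqref{UC} fails, even for $\psi_T=0$.
\end{proposition}

Thus Theorem~\ref{main} applies in situations where the two Neumann traces cannot be controlled independently. Its proof has two ingredients. By Proposition~\ref{zero}, the initial datum of \eqref{state} may be treated as an additional control acting in all of $\Omega$. We then construct initial data concentrated near $\partial\Omega$ that change $G$ by a prescribed amount through its linear part, while their quadratic contribution tends to zero.

\begin{center}\fbox{\textbf{On the role of assumption \eqref{H}}}\end{center}

Under \eqref{H}, the proof of (i)--(iii) works for any nonzero bounded weight $\rho\geq0$ in place of $\one_\Theta$. In that class, \eqref{H} cannot be removed, and the terminal constraint can be incompatible with insensitizing.

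\begin{proposition}\label{weight}
Let $\Omega=(0,L)$ with $L$ large, $\omega=(3,4)$ and $\xi=\one_{(0,T/2)\times(1,2)}$, and define $Z$ and $G$ with $\rho(x)=\max(1-x,0)$. Then there are controls with $y_{\xi,h}(T)=0$, and each of them satisfies $G(y_{\xi,h})(0)>0$.
\end{proposition}

Accordingly, our proof for $d=1$ without \eqref{H} uses the discontinuity of $\one_\Theta$.

\subsection{Bibliographical comments}

Insensitizing controls go back to J.-L.~Lions \cite{Lions}, for perturbations of the data. Bodart and Fabre \cite{BF} reduced the approximate problem to unique continuation, and de Teresa \cite{dT} treated the exact one. For disjoint control and observation sets, see Micu, Ortega and de Teresa \cite{MOT} and Kavian and de Teresa \cite{KdT}. Their adjoint systems differ from \eqref{adj}, whose boundary data are unknown.

Domain variations were introduced in this setting by Lissy, Privat and Simpor\'e \cite{LPS}. To our knowledge, the strongest published results on Q1' and Q2' are those of \cite{ELP}. We borrow two ideas from that paper: testing the first equation of \eqref{adj} against $\varphi$, and using Brouwer's theorem to pass from approximate to exact identities. Proposition~\ref{zero} is in the spirit of space-like unique continuation \cite{AV}, but its proof is direct. The series with Gevrey coefficients in Sections~\ref{sec:shell} and~\ref{sec:1d} are classical; see \cite{LMR} for their use in control.

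\subsection{Further comments and open problems}

\paragraph{Open problem \#1.} We do not know whether \eqref{H} can be removed for $\rho=\one_\Theta$ when $d\geq2$. In view of \cite{ELP} and Corollary~\ref{cor}, Q1' and Q2' remain undecided only if $d\geq2$, $\omega\cap\Theta=\emptyset$, and $\partial\Theta\cap\Omega$ accumulates at every point of some open piece of $\partial\Omega$. By Proposition~\ref{weight}, a proof for Q2' would have to distinguish characteristic functions from continuous weights.

\paragraph{Open problem \#2.} We do not know whether the null set condition in Theorem~\ref{thmUC}(a) is needed. Theorem~\ref{main} does not require it.

\subsection{Outline and standard facts}

Section~\ref{sec:adj} deals with the adjoint system. Section~\ref{sec:main} proves Theorem~\ref{main} under \eqref{H}. Section~\ref{sec:1d} treats dimension one and proves Proposition~\ref{weight}.

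Let $A=-\Delta$ with $D(A)=H^2(\Omega)\cap H^1_0(\Omega)$. We set $W(I)=L^2(I;D(A))\cap H^1(I;L^2(\Omega))$, $W=W(0,T)$ and $\ell(x)=\operatorname{dist}(x,\partial\Omega)$. A \emph{controlled trajectory} on $I$ is a function $v\in W(I)$ such that $(\partial_t+A)v=0$ outside $\omega$. Besides maximal regularity and the analyticity in $x$ of solutions of the heat equation, we use three classical facts.
\begin{itemize}
\item[(F1)] \emph{Null controllability} \cite{FI}. For $t_1<t_2$, each $f\in H^1_0(\Omega)$ is the value at $t_1$ of a controlled trajectory vanishing at $t_2$. This trajectory can be chosen linear in $f$, with norm at most $C\norm f_{H^1_0}$ in $W(t_1,t_2)$.
\item[(F2)] \emph{Local regularity.} Let $O'\Subset O$ be open subsets of $\R^d$ and $I'\Subset I$ intervals. If $u$ solves the heat equation in $I\times(O\cap\Omega)$ and vanishes on $I\times(O\cap\partial\Omega)$, then for every $m$
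\[
\norm u_{C^m(\overline{I'};C^1(\overline{O'\cap\Omega}))}\leq C_m\norm u_{L^2(I\times(O\cap\Omega))}.
\]
This follows from energy estimates for the time derivatives and elliptic $W^{2,q}$ estimates. We apply it to $e^{-tA}f$, extended by zero for $t<0$, away from the support of $f$.
\item[(F3)] \emph{Kernel bound} \cite[Theorem 4.6.9]{Davies}. For $0<t\leq T$, the kernel of $e^{-tA}$ is nonnegative and at most
\[
C\,\ell(x)\ell(x')\,t^{-(d+2)/2}e^{-c|x-x'|^2/t}.
\]
\end{itemize}

\section{The adjoint system}\label{sec:adj}

The solutions of \eqref{adj} are defined by transposition and belong to $L^2(Q)\cap C([0,T];H^{-1}(\Omega))$. For every $y\in W$ they satisfy
\begin{equation}\label{dual}
\int_Q\psi\,(\partial_t+A)y+\langle\psi(0),y(0)\rangle=\langle\psi_T,y(T)\rangle-\int_\Sigma\big(g_1\partial_ny+g_2\partial_nZy\big).
\end{equation}
Extended by zero for $t<0$, the function $\varphi$ solves the heat equation in $(-\infty,T)\times\Omega$, and so it is smooth there. By interior regularity, $\psi$ is continuous in $(0,T)\times\Omega$, and $\chi\psi\in W(0,t_1)$ for all $\chi\in C_c^\infty(\Omega)$ and $t_1<T$.

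\subsection{Proof of Proposition \ref{zero}}

We show that $\psi(0)$ is real analytic in $\Omega$. Since $\psi(0)$ vanishes in $\omega$ and $\Omega$ is connected, this suffices.

Let $K_t(x)=(4\pi t)^{-d/2}e^{-|x|^2/4t}$ and $t_1=T/2$. Fix an open set $O\Subset\Omega$. Choose $\chi,\tilde\chi\in C_c^\infty(\Omega)$ with $\chi=1$ near $\overline O$ and $\tilde\chi=1$ near $\operatorname{supp}\chi$. Duhamel's formula in $\R^d$ gives
\[
\tilde\chi\varphi(t)=-\int_0^tK_{t-s}*\big([\Delta,\tilde\chi]\varphi(s)\big)\,ds .
\]
The commutator is supported at positive distance from $\operatorname{supp}\chi$. Hence, for some $c>0$,
\begin{equation}\label{flat}
|\chi\varphi(t,x)|\leq Ce^{-c/t}\qquad(0<t\leq t_1).
\end{equation}
The same formula for the backward equation reads
\[
\chi\psi(0)=K_{t_1}*\big(\chi\psi(t_1)\big)+\int_0^{t_1}K_t*\big(\chi\rho\varphi(t)\big)\,dt-\int_0^{t_1}K_t*\big([\Delta,\chi]\psi(t)\big)\,dt .
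\]
The first term is entire. For $\eta\in\R^d$, the holomorphic extension of $K_t$ satisfies
\[
|K_t(x+i\eta)|=e^{|\eta|^2/4t}K_t(x).
\]
By \eqref{flat}, the second term therefore extends holomorphically to $|\eta|^2<4c$. In the third term the source is supported at a distance $r>0$ from $O$, so this term extends holomorphically to $x\in O$, $|\eta|<r$. Thus $\psi(0)$ is analytic in $O$. \qed

\subsection{Proof of Theorem \ref{thmUC}}

Let $U$ be the union of the components of $\Omega\setminus\overline\Theta$ that meet $\omega$, and let $D=\Omega\setminus\overline U$. Then $\Theta\subset D\Subset\Omega$, and there is a compact set $S\subset D$ containing $D\setminus\Theta$ up to a null set. In case (a), $D$ is the interior of $\overline\Theta$ and we take $S=\emptyset$. In case (b), the components of $\Omega\setminus\overline\Theta$ are finitely many and have disjoint closures. We take for $S$ the union of the closures of those that do not meet $\omega$.

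Assume that $\psi=0$ in $(0,T)\times\omega$. By analyticity $\psi$ vanishes in $(0,T)\times U$, and by continuity it vanishes outside $(0,T)\times D$. Fix $t_1\in(0,T)$, write $\varphi_1=\varphi(t_1)$ and $\psi_1=\psi(t_1)$, and define for $s\in\mathbb C$
\[
\Phi(s)=\int_0^{t_1}e^{s(t_1-t)}\varphi(t)\,dt,\qquad\Psi(s)=\int_0^{t_1}e^{s(t_1-t)}\psi(t)\,dt .
\]
We have $\varphi(0)=0$, and $\psi(0)=0$ by Proposition~\ref{zero}. Therefore
\begin{equation}\label{lap}
\Delta\Phi=s\Phi+\varphi_1,\qquad(s+\Delta)\Psi=-\rho\Phi-\psi_1 .
\end{equation}
Moreover $\Psi\in H^2(\Omega)$ vanishes outside $D$. Put $N=\norm\Phi_{L^2(\Theta)}$. The constants below do not depend on $s$, and $\Re s\geq0$.

Take $\chi\in C_c^\infty(D)$ real and equal to $1$ near $S$. Testing the first equation against $\chi^2\overline\Phi$ gives
\[
\norm{\nabla(\chi\Phi)}_{L^2}^2+\Re s\,\norm{\chi\Phi}_{L^2}^2=\norm{\Phi\nabla\chi}_{L^2}^2-\Re\int\chi^2\varphi_1\overline\Phi .
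\]
Since $\nabla\chi=0$ almost everywhere outside $\Theta$, Poincar\'e's inequality yields
\[
\norm\Phi_{L^2(D)}\leq C(N+1).
\]
Next we test the second equation against $\overline\Psi$ and take imaginary parts:
\[
|\Im s|\,\norm\Psi_{L^2}\leq N+C.
\]
Finally we test it against $\overline\Phi$ and use the first equation:
\[
N^2=-\int_D\psi_1\overline\Phi-\int_D\Psi\,\big(2\Re s\,\overline\Phi+\varphi_1\big).
\]
On the two rays $\Re s=\kappa|\Im s|$, for $|\Im s|\geq1$, these three relations give
\[
N^2\leq C(N+1)+C\kappa(N+1)^2 ,
\]
with $C$ independent of $\kappa$. So $N$ is bounded on these rays if $\kappa>0$ is small.

The map $s\mapsto\Phi(s)\in L^2(\Theta)$ is entire of exponential type and bounded for $\Re s\leq0$. The two rays cut the right half-plane into three sectors of opening less than $\pi$. By the Phragm\'en--Lindel\"of principle, the map is bounded, hence constant. It tends to $0$ as $s\to-\infty$, so it vanishes. Thus $\varphi=0$ in $(0,t_1)\times\Theta$ for every $t_1<T$.

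By analyticity $\varphi=0$ in $Q$. Then $\psi$ solves the homogeneous backward equation and vanishes in $\omega$, so $\psi=0$ in $Q$. Hence $\psi_T=0$. The transposition identities give $g_1=g_2=0$, because the normal derivatives of elements of $D(A)$ are dense in $L^2(\partial\Omega)$. \qed

\subsection{Proof of Proposition \ref{shell}}\label{sec:shell}

For $s\in\mathbb C$, let $\Phi(s,\cdot)$ and $\Psi(s,\cdot)$ be the functions on $\R^d$, radial about $x_0$, defined by
\[
\Delta\Phi=s\Phi,\quad\Phi(s,x_0)=1,\qquad(s+\Delta)\Psi=-\rho\Phi,\quad\Psi=0\text{ in }B(x_0,r_1).
\]
The function $\Phi(s,x)$ is the mean of $e^{\sqrt s\,e\cdot(x-x_0)}$ over unit vectors $e$, and $\Psi$ is obtained by solving an ordinary differential equation from $r_1$. Both are entire in $s$ and, by Gronwall's lemma, bounded by $Ce^{C|s|^{1/2}}$ in $W^{2,\infty}(\Omega)$. By Cauchy's inequalities, their Taylor coefficients $\Phi_j,\Psi_j$ have norm at most $C^{j+1}/(j!)^2$.

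Let $u\in C_c^\infty(0,T)$ be nonzero and of Gevrey order $3/2$. The series
\[
\varphi=\sum_{j\geq0}u^{(j)}(t)\Phi_j(x),\qquad\psi=\sum_{j\geq0}u^{(j)}(t)\Psi_j(x)
\]
converge and solve \eqref{adj}, with $\psi_T=0$ and with their own traces as boundary data. We have $\psi=0$ in $(0,T)\times\omega$. But $\varphi(t,x_0)=u(t)$, so $g_2\neq0$. \qed

\section{The case where \eqref{H} holds}\label{sec:main}

Throughout this section $a=\delta/2$. Let $\cN^*$ be the space of controlled trajectories on $(0,T)$ that vanish on $[\delta,T]$, and let
\[
\cN=\{v\in\cN^*:\ v(0)=0\}.
\]
If $v\in\cN$ and $h=(\partial_t+A)v$, then $y_{\xi,h}=y_{\xi,0}+v$ and property (i) holds. So our task is to prescribe $G(y_{\xi,0}+v)$ with $v\in\cN$. We have $G(y+v)=G(y)+B(y,v)+\frac12B(v,v)$, where
\[
B(y,v)=\int_0^T\big(\partial_nv\,\partial_nZy+\partial_ny\,\partial_nZv\big)\,dt .
\]

For $y\in W$ we have $\partial_tZy=Z\partial_ty-e^{-(T-t)A}\rho y(T)$, so that $Zy\in H^1(0,\delta;D(A))$. Consequently, if $w$ is smooth in time with values in $D(A)$ and vanishes on $[\delta,T]$, then $v=-\partial_tw$ satisfies
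\begin{equation}\label{ibp}
\int_0^T\partial_nv\,\partial_nZy\,dt=\partial_nw(0)\,\partial_nZy(0)+\int_0^\delta\partial_nw\;\partial_t\partial_nZy\,dt .
\end{equation}

\subsection{The initial datum as a control}

\begin{lemma}\label{relax}
For every $v^*\in\cN^*$ there are $v_k\in\cN$ such that $\partial_nv_k\to\partial_nv^*$ and $\partial_nZv_k\to\partial_nZv^*$ in $L^2(\Sigma)$.
\end{lemma}

\begin{proof}
We first work with the horizon $a$ in place of $T$, and write $Z_a$ for the corresponding operator. For $v\in W(0,a)$, let
\[
\Lambda v=(\partial_nv,\partial_nZ_av,v(a))\in L^2((0,a)\times\partial\Omega)^2\times H^1_0(\Omega).
\]
Suppose that a continuous linear form annihilates $\Lambda v$ for all controlled trajectories with $v(0)=0$. Represent it by $(-g_1,-g_2,\psi_T)$. By \eqref{dual}, $\psi=0$ in $(0,a)\times\omega$, and so $\psi(0)=0$ by Proposition~\ref{zero}. By \eqref{dual} again, the form annihilates $\Lambda v^*$.

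The Hahn--Banach theorem therefore provides controlled trajectories $e_k$ on $(0,a)$ with $e_k(0)=-v^*(0)$ and $\Lambda e_k\to0$. Using (F1), extend $e_k$ to a controlled trajectory on $(0,T)$ that vanishes on $[\delta,T]$, with $e_k\to0$ in $W(a,T)$. Since
\[
Ze_k=\one_{(0,a)}Z_ae_k+Z(\one_{(a,T)}e_k),
\]
the functions $v_k=v^*+e_k$ have the required properties.
\end{proof}

\subsection{Reduction to free directions}

Let $X$ be a normed space into which $L^1(\partial\Omega)$ embeds continuously. We call a subspace $\cD\subset X$ \emph{free at} $y\in W$ if, for every finite family $(\mu_j)$ in $\cD$, there are $v^j_k\in\cN^*$ such that, for all $i$ and $j$,
\begin{equation}\label{free}
B(y,v^j_k)\to\mu_j\quad\text{and}\quad B(v^i_k,v^j_k)\to0\qquad\text{in }X\text{ as }k\to\infty .
\end{equation}
By bilinearity, it is enough to check this for families taken from a spanning set of $\cD$.

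\begin{lemma}\label{brouwer}
Let $\cD$ be free at $y$, and assume that $G_*-G(y)\in\overline{\cD}$. Let $\Pi:X\to\R^M$ be linear and continuous, with $\Pi(\cD)=\R^M$. Then for every $\varepsilon>0$ there is $v\in\cN$ with
\[
\Pi\big(G(y+v)-G_*\big)=0,\qquad\norm{G(y+v)-G_*}_X\leq\varepsilon .
\]
\end{lemma}

\begin{proof}
Choose $\mu_1,\dots,\mu_M\in\cD$ that $\Pi$ maps to the canonical basis. Approximate $G_*-G(y)$ by an element of $\cD$ and correct it by a small combination of the $\mu_j$. This gives $\mu_0\in\cD$ such that $G(y)+\mu_0-G_*$ lies in $\ker\Pi$ and has norm at most $\varepsilon/3$. Fix $r>0$ such that $\norm{\sum_{j\geq1}\lambda_j\mu_j}_X\leq\varepsilon/3$ for $|\lambda|\leq r$.

Take sequences as in \eqref{free}. The form $B$ depends continuously on the Neumann traces, so by Lemma~\ref{relax} we may assume that $v_k^j\in\cN$. Set $v_k(\lambda)=v^0_k+\sum_{j\geq1}\lambda_jv^j_k$. Uniformly for $|\lambda|\leq r$,
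\[
G(y+v_k(\lambda))\to G(y)+\mu_0+\sum_{j\geq1}\lambda_j\mu_j\quad\text{in }X .
\]
For large $k$, the continuous map $\lambda\mapsto\lambda-\Pi(G(y+v_k(\lambda))-G_*)$ thus sends the closed ball of radius $r$ into itself. Brouwer's theorem gives a fixed point $\lambda$, and $v=v_k(\lambda)$ satisfies both conclusions if $k$ is large enough.
\end{proof}

We shall take either $X=L^1(\partial\Omega)$ or $X=\operatorname{Lip}(\partial\Omega)'$. Since $\n$ is of class $C^1$, in both cases $\V\cdot\n$ defines a linear form on $X$ of norm at most $C\norm\V_{W^{1,\infty}}$. Let $\Pi$ be the pairing with a basis of $\{\V\cdot\n:\V\in\mathcal E\}$. It maps $L^1(\partial\Omega)$ onto $\R^M$. Hence it also maps onto $\R^M$ any subspace whose closure contains $L^1(\partial\Omega)$. Theorem~\ref{main} is therefore reduced to the following statement:
\begin{equation}\label{goal}
\text{at some }y\in y_{\xi,0}+\cN\text{ there is a free subspace }\cD\text{ with }L^1(\partial\Omega)\subset\overline\cD .
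\end{equation}

\subsection{Two auxiliary constructions}

Fix an even function $\theta\in C_c^\infty(-\delta/8,\delta/8)$ with $\theta\geq0$ and $\int\theta=1$. Put $\vartheta(\lambda)=\int\theta(s)e^{s\lambda}ds$, and note that $\vartheta\geq1$. Convolution with $\theta$ in time preserves controlled trajectories.

\begin{lemma}\label{ext}
There is a linear map $E:\bigcap_mD(A^m)\to\cN^*\cap C^\infty([0,T];D(A))$ such that $Ef=e^{-tA}f$ on $[0,a]$ and, for every $m$,
\[
\norm{Ef}_{C^m([a,T];D(A))}\leq C_m\big\Vert e^{-\delta A/4}f\big\Vert_{L^2}.
\]
\end{lemma}

\begin{proof}
Let $Y(t)=e^{-tA}\vartheta(A)^{-1}f$ for $t\leq5\delta/8$. Using (F1), steer $Y$ to zero at time $7\delta/8$, and extend it by zero. Its norm in $W(3\delta/8,\infty)$ is at most $C\Vert e^{-\delta A/4}f\Vert_{L^2}$. On $[\delta/8,a]$ we have $\theta*Y=e^{-tA}f$. So we may set $Ef=e^{-tA}f$ on $[0,a]$ and $Ef=\theta*Y$ on $[a,T]$.
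\end{proof}

The second construction will be used to remove degeneracies.

\begin{lemma}\label{sharp}
There is $v^\sharp\in\cN$, vanishing on $[0,\delta/16]$, such that $z^\sharp=Zv^\sharp$ belongs to $C^\infty([0,\delta/16];C^1(\overline\Omega))$ and
\[
\partial_nz^\sharp(0,p)\neq0,\qquad\partial_t\partial_nz^\sharp(0,p)\neq0\qquad\text{for almost every }p\in\partial\Omega .
\]
\end{lemma}

\begin{proof}
Let $\lambda_1$ be the first eigenvalue of $A$, and $\phi_1>0$ the normalized eigenfunction. The function $F=(\lambda_1+A)^{-1}\one_\omega$ is positive in $\Omega$, and $e^{\lambda_1t}F$ is a controlled trajectory. By (F1), there is a controlled trajectory $Y$ equal to $0$ for $t\leq\delta/4$ and to $e^{\lambda_1t}F$ for $t\geq3\delta/4$. Then $v=(\partial_t-\lambda_1)(\theta*Y)$ is a controlled trajectory supported in $[\delta/8,7\delta/8]$, and
\[
\int e^{-\lambda_1t}v(t)\,dt=\vartheta(\lambda_1)F .
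\]
For $t<\delta/8$, set $z(t)=\int e^{-(s-t)A}\rho v(s)\,ds$. This function is analytic in $t$ with values in $C^1(\overline\Omega)$, and it equals $Zv$ on $[0,\delta/8)$. Since $\lambda_1$ is simple, for $j=0,1$ we have
\[
e^{-\lambda_1t}\partial_t^jz(t)\to\lambda_1^j\,\vartheta(\lambda_1)\Big(\int_\Omega\rho F\phi_1\Big)\phi_1\quad\text{in }C^1(\overline\Omega)\text{ as }t\to-\infty .
\]
The integral is positive, and $\partial_n\phi_1<0$ on $\partial\Omega$ by Hopf's lemma. Hence, for each $p\in\partial\Omega$, the analytic functions $\partial_nz(\cdot,p)$ and $\partial_t\partial_nz(\cdot,p)$ have only isolated zeros. By Fubini's theorem, there is $t_0\in(0,\delta/16)$ at which both are nonzero for almost every $p$. We take $v^\sharp=v(\cdot+t_0)$.
\end{proof}

\subsection{Proof of Theorem \ref{main} when $\sigma(\overline\Theta\cap\partial\Omega)=0$}

We prove \eqref{goal} with $X=L^1(\partial\Omega)$. The zero sets of the functions $\partial_nZ(y_{\xi,0}+sv^\sharp)(0)$, $s\in\R$, are pairwise disjoint up to null sets. So we can fix $s$ such that $y=y_{\xi,0}+sv^\sharp$ satisfies
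\[
b:=\partial_nZy(0)\neq0\quad\text{almost everywhere on }\partial\Omega .
\]
Then $\cD=\{gb:\ g\in C_c^\infty(\R^d\setminus\overline\Theta)\}$ is dense in $L^1(\partial\Omega)$. Let us show that it is free at $y$.

Fix such a $g$, and let $\chi\in C_c^\infty(\R)$ with $\chi(0)=1$. For large $k$, the function $F_k=-g\,\ell\,\chi(k\ell)$ belongs to $D(A)$ and satisfies $\partial_nF_k=g$. Moreover $F_k\to0$ in $H^1_0(\Omega)$. Choose $f_k\in C_c^\infty(\Omega)$ with $\norm{f_k-AF_k}_{L^2}\to0$, supported at a fixed positive distance from $\Theta$. Set
\[
w_k=E(A^{-1}f_k),\qquad v_k=-\partial_tw_k\in\cN^* .
\]
Then $\partial_nw_k(0)\to g$ in $L^2(\partial\Omega)$, and $w_k\to0$ in $W$.

On $[0,a]$ we have $v_k=e^{-tA}f_k$, and $e^{-tA}f_k\to0$ in $L^2(Q)$. By (F2) and Lemma~\ref{ext}, $\rho v_k\to0$ in $C^1([0,T];L^2(\Omega))$. Hence
\[
Zv_k\to0\quad\text{in }H^1(0,T;D(A)).
\]
Formula \eqref{ibp} now gives $B(y,v_k)\to gb$ in $L^1(\partial\Omega)$. If $v'_k$ is built in the same way from a function $g'$, possibly equal to $g$, then \eqref{ibp} with $v_k'$ in place of $y$ gives $\int_0^T\partial_nv_k\,\partial_nZv_k'\,dt\to0$. By symmetry, $B(v_k,v_k')\to0$. This proves \eqref{free}. \qed

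\subsection{Proof of Theorem \ref{main} under \eqref{H}}\label{sec:H}

If $\Theta$ contains a boundary layer, the previous perturbations need not have a small quadratic part. We replace them by perturbations with $\partial_nw(0)=0$, concentrated at single points. We take $X=\operatorname{Lip}(\partial\Omega)'$.

\paragraph{First step: the perturbations.}
Let $p\in\Gamma$, and let $r$ be so small that $B(p-2r\n(p),2r)\subset\Omega$. Choose $f\geq0$ in $C_c^\infty(B(p-2r\n(p),r))$ with integral $1$, and set
\[
w=w_{p,r}=Ef,\qquad v=v_{p,r}=-\partial_tw\in\cN^*,\qquad\nu=\nu_{p,r}=-\partial_nw .
\]
Note that $\partial_nw(0)=0$. For $x'\in\operatorname{supp}f$ and $x\in\partial\Omega$, we have $\ell(x')\leq3r$ and $|x-x'|\geq(|x-p|+r)/5$. So (F3) gives
\begin{equation}\label{nu}
0\leq\nu(t,x)\leq Cr\,t^{-(d+2)/2}e^{-c(|x-p|^2+r^2)/t}\qquad\text{on }(0,a)\times\partial\Omega,
\end{equation}
with constants independent of $p$. It also shows that $e^{-tA}f\to0$ as $r\to0$, uniformly outside any neighbourhood of the point $(t,x)=(0,p)$. By (F2) and Lemma~\ref{ext}, for all $m$ and all $r_0>0$,
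\begin{equation}\label{off}
w\to0\quad\text{in }C^m\big([0,a];C^1(\overline\Omega\setminus B(p,r_0))\big)\ \text{ and in }\ C^m([a,T];D(A)).
\end{equation}
Finally,
\[
\int_0^a\!\!\int_{\partial\Omega}\nu=1-\int_\Omega w(a)\to1 .
\]
With \eqref{nu}, this shows that $\nu\,dt\,d\sigma$ converges weakly to the Dirac mass at $(0,p)$ on $[0,a]\times\partial\Omega$.

\paragraph{Second step: the adjoint state.}
The function $\tilde h=(\partial_t+A)w$ vanishes on $[0,a]$, and $(-\partial_t+A)w=2v+\tilde h$. Hence
\begin{equation}\label{R}
Zv=\frac{\rho_p}2\,w+R,\qquad(-\partial_t+A)R=(\rho-\rho_p)v-\frac{\rho_p}2\,\tilde h,\qquad R=0\text{ on }[\delta,T].
\end{equation}
Since $\rho=\rho_p$ near $p$, \eqref{off} shows that the source term for $R$ tends to zero in $C^m([0,T];L^2(\Omega))$ and in $C^m([0,a];L^\infty(\Omega))$, for every $m$. Maximal regularity, applied to the time derivatives, gives the first of the following two limits:
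\begin{equation}\label{R0}
R\to0\quad\text{in }C^m([0,T];D(A))\ \text{ and in }\ C^m([0,a];C^1(\overline\Omega)),\qquad\text{for every }m .
\end{equation}
The second follows by applying elliptic $W^{2,q}$ estimates and Sobolev embeddings finitely many times to the equation for $R$, with $\partial_tR$ moved to the right-hand side.

\paragraph{Third step: the quadratic terms.}
Let $v=v_{p,r}$ and $v'=v_{p',r'}$, where either $(p,r)=(p',r')$ or $p\neq p'$. We claim that
\begin{equation}\label{quad}
B(v,v')\to0\quad\text{in }L^1(\partial\Omega)\text{ as }r,r'\to0 .
\end{equation}
By \eqref{ibp} and \eqref{R},
\[
\int_0^T\partial_nv\,\partial_nZv'\,dt=\frac{\rho_{p'}}2\int_0^T\partial_nw\;\partial_t\partial_nw'\,dt+\int_0^T\partial_nw\;\partial_t\partial_nR'\,dt .
\]
The function $\partial_nw$ is bounded in $L^1((0,a)\times\partial\Omega)$ and tends to zero in $L^2((a,T)\times\partial\Omega)$. So the last term tends to zero by \eqref{R0}.

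If $w=w'$, the first integral on the right is exactly zero, because $\partial_nw$ vanishes at $t=0$ and $t=T$. Suppose that $p\neq p'$, and fix a ball centred at $p'$ whose closure does not contain $p$. Outside this ball, the integral tends to zero in $L^1$ by \eqref{off} for $w'$. Inside it, we integrate by parts in time and use \eqref{off} for $w$. By symmetry, \eqref{quad} follows.

\paragraph{Fourth step: the linear term.}
Let $y\in W$. By \eqref{ibp} and \eqref{off}--\eqref{R0},
\begin{equation}\label{lin}
B(y,v_{p,r})=-\int_0^a\nu_{p,r}\,\beta\,dt+o(1)\quad\text{in }L^1(\partial\Omega),\qquad\beta=\partial_t\partial_nZy+\frac{\rho_p}2\,\partial_ny .
\end{equation}
For $y=v^\sharp$, the function $\beta$ is continuous near $t=0$. The first step then gives
\begin{equation}\label{linsharp}
B(v^\sharp,v_{p,r})\to-\partial_t\partial_nz^\sharp(0,p)\,\delta_p\quad\text{in }X,
\end{equation}
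where $\delta_p$ is the Dirac mass at $p$.

For $y=y_{\xi,0}$, the function $\beta$ need not have a trace at $t=0$. We only use that $|\beta|\leq C\bar\beta$, where
\[
\bar\beta=|\partial_t\partial_nZy|+|\partial_ny|\in L^2((0,a)\times\partial\Omega).
\]
Let $I_r(p)=\int_0^a\!\int_{\partial\Omega}\nu_{p,r}\beta$. By \eqref{nu}, the distance in $X$ between $\int_0^a\nu_{p,r}\beta\,dt$ and $I_r(p)\delta_p$ is at most a constant times
\[
e_r(p)=\int_0^a\!\!\int_{\partial\Omega}|x-p|\;r\,t^{-(d+2)/2}e^{-c(|x-p|^2+r^2)/t}\,\bar\beta(t,x)\,d\sigma(x)\,dt .
\]
Since $\int_{\partial\Omega}|x-p|e^{-c|x-p|^2/t}d\sigma(p)\leq Ct^{d/2}$, we get
\[
\int_{\partial\Omega}e_r(p)\,d\sigma(p)\leq C\int_0^a\frac rt\,e^{-cr^2/t}\,\norm{\bar\beta(t)}_{L^1(\partial\Omega)}dt .
\]
The functions $t\mapsto(r/t)e^{-cr^2/t}$ are bounded in $L^2(0,a)$ and tend to zero uniformly away from $t=0$. Hence they tend to zero weakly, and the right-hand side tends to zero. There is thus a sequence $r_k\to0$ such that $e_{r_k}(p)\to0$ for almost every $p$.

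\paragraph{Last step: conclusion.}
Since $\Gamma$ is open in $\partial\Omega$, it has a countable dense subset $P$ of points at which $e_{r_k}(p)\to0$ and $\partial_t\partial_nz^\sharp(0,p)\neq0$. For $p\in P$ and $s\in\R$, \eqref{lin} and \eqref{linsharp} give
\[
B(y_{\xi,0}+sv^\sharp,v_{p,r_k})=\gamma_k(p,s)\,\delta_p+o(1)\ \text{ in }X,\qquad\gamma_k(p,s)=-I_{r_k}(p)-s\,\partial_t\partial_nz^\sharp(0,p).
\]
For each $p$, at most one value of $s$ makes $\gamma_k(p,s)$ tend to zero. Fix $s$ outside these countably many values, and put $y=y_{\xi,0}+sv^\sharp$.

For each $p\in P$, pass to a subsequence along which $|\gamma_k(p,s)|$ is bounded below, and set
\[
v^p_k=v_{p,r_k}/\gamma_k(p,s).
\]
Then $B(y,v_k^p)\to\delta_p$, and $B(v^p_k,v^{p'}_k)\to0$ for all $p,p'\in P$ by \eqref{quad}. So
\[
\cD=\operatorname{span}\{\delta_p:\ p\in P\}
\]
is free at $y$. Up to this point we have not used \eqref{H}.

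Under \eqref{H}, the set $P$ is dense in $\partial\Omega$. Given a function in $L^1(\partial\Omega)$, split $\partial\Omega$ into finitely many pieces of small diameter and move the mass of each piece to a nearby point of $P$. This approximates the function in $X$ by elements of $\cD$, and \eqref{goal} is proved. \qed

\section{The one-dimensional case}\label{sec:1d}

Let $\Omega=(0,L)$, so that $G(y)$ is a pair of numbers. We use the Fourier transform $\hat u(\tau)=\int e^{-i\tau t}u(t)\,dt$. For $\tau>0$, we write $k=\sqrt{2\tau}$ and $\mu=(1+i)k/2$, so that $\mu^2=i\tau$.

Let $v\in W$ satisfy $v(0)=v(T)=0$, extend it by zero in time, and put $u=\partial_xv(\cdot,0)$. Suppose that
\begin{equation}\label{rep}
\rho(x)\,\hat v(\tau,x)=\varrho(x)\,\hat u(\tau)\,\frac{\sinh\mu x}{\mu},
\end{equation}
where $0\leq\varrho\leq1$ and $\varrho=0$ beyond some $x_2<L$. Extend $z=Zv$ to $t<0$ by the backward equation, and by zero to $t>T$. Then $(\bar\mu^2-\partial_x^2)\hat z=\rho\hat v$ with Dirichlet conditions. Computing $\partial_x\hat z(\tau,0)$ and using Plancherel's formula, we find
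\begin{equation}\label{form}
G(v)(0)=\mathcal Q(u):=\frac1{2\pi}\int_\R M(\tau)|\hat u(\tau)|^2d\tau,
\end{equation}
where $M$ is even and, for $\tau>0$,
\[
M(\tau)=\Re\int_0^L\varrho(x)\,\frac{\sinh\mu x}{\mu}\,\frac{\sinh\bar\mu(L-x)}{\sinh\bar\mu L}\,dx .
\]
The last quotient equals $e^{-\bar\mu x}-2\sinh(\bar\mu x)/(e^{2\bar\mu L}-1)$, and $|\sinh\mu x|\leq|\mu|xe^{kx/2}$. Therefore
\begin{equation}\label{symbol}
\Big|M(\tau)-\frac{m(k)}{2k}\Big|\leq\frac{x_2^3\,k\,e^{kx_2}}{e^{kL}-1},\qquad m(k)=\int_0^L\varrho(x)\big(\cos kx+\sin kx-e^{-kx}\big)dx .
\end{equation}
In particular, $M$ is bounded.

\subsection{Proof of Theorem \ref{main} for $d=1$}

By Section~\ref{sec:H}, $\operatorname{span}\{\delta_p:p\in\Gamma\}$ is free at some $y\in y_{\xi,0}+\cN$. Apply Lemma~\ref{brouwer}, with $\Pi$ the restriction to $\Gamma$ and with the target replaced by $G(y)$ outside $\Gamma$. This achieves $G=G_*$ on $\Gamma$.

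It remains to treat an endpoint outside $\Gamma$, say $0$. We show that for any $y\in W$, adding an element of $\cN$ can change $G(y)(0)$ by any amount while preserving $G(y)(L)$.

\paragraph{First step: a family of trajectories.}
Take $[x_1,x_2]\subset\omega$ and a smooth function $0\leq\chi\leq1$, equal to $1$ on $[0,x_1]$ and to $0$ on $[x_2,L]$. For $u\in C_c^\infty(0,\delta)$ of Gevrey order $3/2$, set
\[
v_u(t,x)=\chi(x)\sum_{j\geq0}u^{(j)}(t)\frac{x^{2j+1}}{(2j+1)!}.
\]
Then $v_u\in\cN$, $G(v_u)(L)=0$, and \eqref{rep} holds with $\varrho=\chi\one_\Theta$. Since $0\notin\Gamma$, the function $\varrho$ takes only the values $0$ and $1$ on $(0,x_1)$, each on a set of positive measure. So it does not agree almost everywhere with a continuous function.

\paragraph{Second step: the symbol takes both signs.}
We claim that, for each sign, there are $\tau_j\to\infty$ with
\begin{equation}\label{signs}
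\pm M(\tau_j)\geq\tau_j^{-5/4}.
\end{equation}
Otherwise, by \eqref{symbol}, the positive or the negative part of $m$ is integrable on $(0,\infty)$. For every $\eta>0$,
\[
\int_0^\infty m(k)e^{-\eta k}dk=\int_0^L\varrho(x)\frac{2\eta x}{(\eta^2+x^2)(\eta+x)}\,dx\in[0,\pi].
\]
By monotone convergence, $m\in L^1(0,\infty)$. Now, for $x_0>0$,
\begin{multline*}
\int_0^\infty m(k)(\cos kx_0+\sin kx_0)e^{-\eta k}dk\\
=\int_0^L\varrho(x)\Big[\frac{\eta}{\eta^2+(x-x_0)^2}+\frac{x+x_0}{\eta^2+(x+x_0)^2}-\frac{x+\eta+x_0}{(x+\eta)^2+x_0^2}\Big]dx .
\end{multline*}
Let $\eta\to0$. The left-hand side tends to a continuous function of $x_0$. At Lebesgue points of $\varrho$, the right-hand side tends to $\pi\varrho(x_0)$ plus a continuous function of $x_0>0$. This contradicts the first step and proves \eqref{signs}.

\paragraph{Last step: conclusion.}
Fix a sign. We may assume in \eqref{signs} that $\tau_1$ is large and $\tau_{j+1}\geq2\tau_j$. Let $u_0\in C_c^\infty(0,\delta)$ be real and of Gevrey order $3/2$, with $\int u_0^2=1$. Put $u_j=u_0e^{i\tau_jt}$ for $j\geq1$, and view $\mathcal Q$ as a Hermitian form.

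The second derivative of $m(k)/2k$ with respect to $\tau$ is $O(\tau^{-3/2})$, and $|\hat u_0|^2$ is even and rapidly decreasing. Hence
\[
\mathcal Q(u_j)=M(\tau_j)+O(\tau_j^{-3/2}),\qquad|\mathcal Q(u_i,u_j)|\leq C\max(\tau_i,\tau_j)^{-4}\quad(i\neq j).
\]
By diagonal dominance, $\pm\mathcal Q$ is positive definite on the infinite-dimensional span of the $u_j$, $j\geq1$.

This span contains some $u\neq0$ whose real and imaginary parts both satisfy the two linear conditions $B(y,v_{\cdot})=0$ at $0$ and at $L$. Since $\mathcal Q(u)=\mathcal Q(\Re u)+\mathcal Q(\Im u)$, we obtain a real function $u$ with $B(y,v_u)=0$ and $\pm\mathcal Q(u)>0$. Then $G(y+sv_u)-G(y)$ equals $s^2\mathcal Q(u)$ at $0$ and vanishes at $L$. Both signs are available, so the proof is complete. \qed

\subsection{Proof of Proposition \ref{weight}}

Since $\xi=0$ for $t>T/2$, null controls exist by (F1). Let $h$ be one of them, and put $y=y_{\xi,h}$ and $u=\partial_xy(\cdot,0)$. The function $y$ vanishes at $t=0$ and $t=T$ and solves the heat equation for $0<x<1$. So \eqref{rep} holds with $\varrho=\rho$ and $x_2=1$. A direct computation gives
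\[
m(k)=k^{-2}N(k),\qquad N(k)=2-\cos k-\sin k-e^{-k}.
\]
We have $N(0)=N'(0)=0$ and $N''>0$ on $(0,\pi/2]$, with $N(k)\sim k^3/3$ as $k\to0$. For $k\geq\pi/2$, we have $N(k)\geq2-\sqrt2-e^{-\pi/2}>0$. Thus
\[
\frac{m(k)}{2k}\geq c(1+k)^{-3},
\]
with $c>0$ independent of $L$. Since $e^{kL}-1\geq kLe^{kL/2}$, the error in \eqref{symbol} is at most $e^{-k}/L$ when $L\geq4$. Hence $M>0$ on $\R$ for large $L$, and by \eqref{form}, $G(y)(0)>0$ unless $u=0$.

Suppose that $u=0$. By \eqref{rep}, $y=0$ in $(0,T)\times(0,1)$. In $(0,T/2)\times(0,3)$ the source does not depend on time, so $\partial_ty$ solves the heat equation there. It vanishes for $x<1$, hence in the whole rectangle by analyticity. As $y(0)=0$, we get $y=0$ in this rectangle. This is impossible, because $\xi$ does not vanish there. \qed

\end{document}
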